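\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\X{{\mathcal X}}
\def\sA{{\mathsf A}}
\def\sB{{\mathsf B}}
\def\sN{{\mathsf N}}
\def\sh{{\mathsf h}}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Null plane algebras and modular operators\\ in the interacting $\phi^4_3$ model}
\author{Claude}
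\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all observables of the massive $\phi^4_3$ model that are localized between two cuts of a null plane. They are generated by a free current, the lightlike derivative of the interacting field. The integral of its Wick square equals the lightlike momentum on the whole physical Hilbert space, which is the momentum sum rule of the parton model. We deduce an explicit formula for the modular operators of null cuts, Haag duality for these regions, and half-sided modularity of their inclusions. We also show that the quantum null energy condition is not saturated in this interacting theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Many results on energy and entropy in quantum field theory concern regions bounded by a cut $x_+=C(y)$ of the null plane $x_-=0$. Examples are the generalized second law \cite{Wal12}, the Markov property of the vacuum \cite{CTT17} and the quantum null energy condition (QNEC) \cite{CF20}. They rest on the formula
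\begin{equation}\label{eq:ctt}
\log\Delta_C=\log\Delta_0+2\pi\int dy\,C(y)\int dx_+\,T_{++}(x_+,0,y)
\end{equation}
for the vacuum modular operators, or on its consequence that null cut algebras form half-sided modular inclusions (HSMI). Rigorous proofs of the QNEC and its variants, including the recent ones \cite{Fau26,KR26}, take this consequence as a hypothesis.

Morinelli, Tanimoto and Wegener \cite{MTW22} proved a version of \eqref{eq:ctt} for the free scalar field, by decomposing its null plane algebra into $U(1)$-currents on light rays. They left the interacting case open and pointed out two obstacles: the theory is not a second quantization, and it may have very few observables on the null plane. Axiomatic studies of the restriction problem \cite{SS72,Dri77} produced no interacting example, and no such observables are expected if the ultraviolet fixed point interacts \cite{BCFM15}. Light-front quantization \cite{LKS70}, on the other hand, presumes that they exist. Wall \cite[Section 5]{Wal12} argued formally that suitable superrenormalizable interactions change neither the null plane algebra nor the generator of lightlike translations. To our knowledge, neither assertion has been proved for an interacting model with a transverse direction.

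We prove both assertions, and \eqref{eq:ctt}, for the $\phi^4$ model in $2+1$ dimensions without cutoffs. The results hold whenever the model is Euclidean invariant and has a mass gap, in particular at weak coupling. First, $J=\partial_+\phi$ restricts to the null plane as a free current (Proposition \ref{pr:current}). Our central result is that this current carries all of the lightlike momentum (Theorem \ref{th:sum}):
\begin{equation}\label{eq:sum}
P_+=\int dx_+\,dy\;{:}J(x_+,y)^2{:}\qquad\text{on the whole physical Hilbert space.}
\end{equation}
From this we obtain \eqref{eq:ctt} with $T_{++}={:}J^2{:}$, as an identity of self-adjoint operators, for every bounded continuous cut. We also obtain Haag duality and the HSMI property (Theorem \ref{th:modular}). Finally, the relative commutant of two null cut algebras is exactly the algebra generated by $J$ between the cuts (Theorem \ref{th:null}).

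The main work is in \eqref{eq:sum}. It does not follow from the commutation relations: it fails if $\phi$ is coupled to a second field. One has to show that $\phi^4_3$ contains no further degree of freedom that carries momentum. We observe the Euclidean field through a noise at a small scale $\e$. A correlation inequality of Ding, Song and Sun \cite{DSS23}, used as in \cite{BD24}, shows that the resulting effective action is local at scale $\e$, up to exponential tails. This action therefore has a Noether tensor, and reflection positivity shows that its interaction part disappears as $\e\to0$. No stress-energy tensor is assumed to exist. A Ward identity for volume preserving vector fields was recently used in the two-dimensional model for a different purpose \cite{Rot26}.

We do not prove that the vacuum is cyclic for the null plane algebra. None of our results depends on this, see Section \ref{sec:concl}.

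Section \ref{sec:prelim} fixes the model and lists the published results that we use. Section \ref{sec:current} constructs the current and its Wick square. Section \ref{sec:sum} proves \eqref{eq:sum}. Section \ref{sec:modular} treats null cuts and their relative commutants, and Section \ref{sec:entropy} relative entropy. The effective action is constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Euclidean model}

On the torus $(a\mathbb Z/\ell\mathbb Z)^3$ consider the probability measure with density proportional to
\[
\exp\Big(-a^3\sum_x\big[\tfrac12|\nabla\phi|^2+\tfrac\lambda4\phi^4+\tfrac12(m_0^2+\delta m_a^2)\phi^2\big]\Big),\qquad \lambda>0,\ m_0^2\in\RR,
\]
where $\delta m_a^2=O(1/a)$ is the usual counterterm. A \textbf{massive $\phi^4_3$ model} is a weak limit point of these measures, as $a=2^{-j}\to0$ and $\ell\to\infty$, that is Euclidean invariant and clusters exponentially. At weak coupling these properties hold \cite{FO76,MS76,Par77,DHYZ25} and the scattering is nontrivial \cite{Con77}. Every limit point is reflection positive and non-Gaussian \cite{GH21}. We fix a massive model throughout.

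Write $G_M=(M^2-\nabla^2)^{-1}$, on the lattice or in the continuum. We use the following facts.

\begin{enumerate}[{(E}1{)}]
\item \textbf{Gaussian bounds} \cite{FSS76,New75}. For real test functions,
\[
\E e^{\phi(f)}\le e^{\frac12\<f,G_0f\>},\qquad \E e^{\phi(f)}\le e^{\frac\chi2\|f\|_2^2},
\]
where $\chi<\infty$ is the susceptibility. (The first bound extends from $\int f=0$ to all $f$ by clustering.)

\item \textbf{Correlation inequalities.} Let $S_M$ be the lattice two-point function with $m_0^2$ replaced by $m_0^2+M^2$. By the Griffiths and Lebowitz inequalities \cite[Chapter 4]{GJ87},
\[
0\le-\partial S_M/\partial M^2\le S_M*S_M .
\]
If an arbitrary external field is added, the truncated two-point function $\Sigma$ satisfies $0\le\Sigma(x,x')\le S_M(x-x')$ \cite{DSS23}, \cite[Section 2]{BD24}. Moreover $\|S_M-G_M\|_{L^1}=o(M^{-2})$ as $M\to\infty$, uniformly in $a$ and $\ell$. This follows from \cite[Proposition 4.1]{BD24}, which builds on \cite{BFS83}, and monotonicity in $M$.

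\item \textbf{Coupling with the free field} \cite[Section 4]{GH21}. One can realize $\phi=X+Z$, where $X$ is Gaussian with covariance $G_0$ and, for every ball $B$,
\[
\E\|Z\|_{L^3(B)}^3+\E\|Z\|^2_{H^{1/3}(B)}<\infty .
\]
\end{enumerate}
In \cite{GH21} the free field is massive. The remainder is the sum of a term with all moments in $C^{1/2-}_{\rm loc}$ and a term with all moments in $L^2_{\rm loc}$ and a second moment in $H^{1-}_{\rm loc}$. This gives (E3) by interpolation, since the massless and massive free fields differ by a Gaussian field in $C^{1/2-}_{\rm loc}$.

\subsection{The net of local algebras}

Osterwalder--Schrader reconstruction gives a Wightman field $\phi$ on a Hilbert space $\HH$, with vacuum $\Omega$, Hamiltonian $H$ and a mass gap $m>0$. By the multiple reflection argument \cite[Chapter 19]{GJ87}, (E1) gives the form bounds
\begin{equation}\label{eq:phibound}
\pm\phi(0,h)\le H+\tfrac\chi2\|h\|_2^2,\qquad \pm\partial_1\phi(0,h)\le H+\tfrac12\|h\|_2^2
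\end{equation}
for the time-zero field. In particular, $\phi(x)$ is a form on $C^\infty(H)=\bigcap_jD(H^j)$ that depends smoothly on $x$. The operators $\phi(f)$ are essentially self-adjoint on $D(H)$, and their exponentials generate a Haag--Kastler net $\A$ \cite{DF77}. It satisfies wedge duality and the Bisognano--Wichmann property \cite{BW75}.

We use coordinates $x_\pm=(x^0\pm x^1)/\sqrt2$ and $y=x^2$. Translations are $e^{i(x_+P_++x_-P_--yP_y)}$, with $P_\pm=(H\mp P_1)/\sqrt2\ge0$. On $\Omega^\perp$ we have $2P_+P_-\ge m^2$, and $P_+$ has absolutely continuous spectrum. We put $W_s=\{x_+>s,\ x_-<0\}$. Let $V_r$ be the boost $x_\pm\mapsto r^{\pm1}x_\pm$. The modular group of $(\A(W_0),\Omega)$ is $\Delta_0^{it}=V_{e^{-2\pi t}}$.

We call a bounded local operator \textbf{smooth} if it is norm-smooth under translations. By the Reeh--Schlieder argument, the smooth operators of any open region, applied to $\Omega$, form a core for each power of $H$.

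We also use Nelson's \textbf{commutator theorem} \cite[Section X.5]{RS75}. If a symmetric form $T$ and $i[P_+,T]$ are form bounded by $b(1+P_+)$, then $T$ is an operator on $D(P_+)$ with $\|T(1+P_+)^{-1}\|\lesssim b$, and it is essentially self-adjoint on every core for $P_+$.

\section{The interacting field on the null plane}\label{sec:current}

\subsection{The current}

On the null plane we write $x$ for $x_+$. For $g\in C_c^\infty(\RR^2,\RR)$ define, as a form on $C^\infty(H)$,
\[
J(g)=\int g(x,y)\,\partial_+\phi(x,0,y)\,dx\,dy .
\]
Let $\mathfrak h=L^2(\RR_+\times\RR,dk\,dy)$ and $\xi_g=\sqrt{k/4\pi}\,\hat g\in\mathfrak h$, where $\hat g(k,y)=\int e^{ikx}g(x,y)\,dx$. The space $\mathfrak h$ is the direct integral of $U(1)$-current spaces of \cite{MTW22}.

\begin{proposition}\label{pr:current}
We have $\pm J(g)\le P_++\frac12\|g\|_2^2$. If $g,\partial_xg\in L^2$, then $J(g)$ is an operator on $D(P_+)$, essentially self-adjoint on every core for $P_+$. For test functions,
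\begin{equation}\label{eq:ccr}
\<J(g)\Omega,J(g')\Omega\>=\<\xi_g,\xi_{g'}\>,\qquad [J(g),J(g')]=2i\im\<\xi_g,\xi_{g'}\>\ \text{ on }C^\infty(P_+).
\end{equation}
The closure of $J(g)$ is affiliated with $\A(O)$ if the open set $O$ contains all small negative (or all small positive) $x_-$-translates of $\supp g$.
\end{proposition}

\begin{proof}
On the spacelike plane $x_-=-\epsilon x_+$, the second bound in \eqref{eq:phibound} reads
\[
\pm\int g(x,y)\,(\partial_+-\epsilon\partial_-)\phi(x,-\epsilon x,y)\,dx\,dy\le P_++\epsilon P_-+\tfrac12\|g\|_2^2 .
\]
Let $\epsilon\to0$. Since $i[P_+,J(g)]=-J(\partial_xg)$, the commutator theorem applies. The operators $\int\alpha(t)e^{itP_-}J(g)e^{-itP_-}dt$, $\alpha\in C_c^\infty$, are ordinary smeared fields. As $\alpha\to\delta$ they converge to $J(g)$ strongly on $D(P_+)$, hence in the strong resolvent sense. This proves the affiliation. It also shows that $J(g)$ and $J(g')$ commute if their supports are disjoint.

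The two-point function of $\partial_+\phi$ on the null plane is the same for free fields of all masses. The K\"all\'en--Lehmann measure has total weight $1$ by (E3). This gives the first formula in \eqref{eq:ccr}.

For the second we use a scaling argument of L\"uscher--Mack type. Fix $h_1,h_2\in L^2(dy)$, and let $w(f_1,f_2)$ be the component of $[J(f_1\otimes h_1),J(f_2\otimes h_2)]\Omega$ in $\Omega^\perp$. This is a translation covariant vector-valued distribution supported on the diagonal. Thus it is a finite sum $\sum_jw_j(f_1^{(j)}f_2)$ with unique translation covariant $w_j$. Since $V_rJ(g)V_r^*=J(g(\cdot/r,\cdot))$, we have
\[
\|w_j(f)\|=r^{-j}\|w_j(f(\cdot/r))\| .
\]
By the mean ergodic theorem, $r^{-1}w_j(f(\cdot/r))\to0$ as $r\to\infty$. Hence $w_j=0$ for $j\ge1$, and $w$ is symmetric in $f_1,f_2$.

As a bilinear function of $h_1,h_2$, the vector $w$ is $L^2$-bounded and vanishes for disjoint supports. Evaluating it on step functions shows that it is also symmetric in $h_1,h_2$. A commutator changes sign under the two exchanges together, so $w=0$. Therefore $[J(g),J(g')]$ acts as a scalar on $A\Omega$ for all smooth $A$ in a spacelike region. These vectors form a core for $P_+^2$.
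\end{proof}

Splitting $g$ into positive and negative frequencies gives $J(g)=a^*(\xi_g)+a(\xi_g)$, with canonical commutation relations and $a(\xi)\Omega=0$. The subspace $\F\subset\HH$ that the current generates from $\Omega$ is thus the Fock space over $\mathfrak h$. We do not assume that the representation on $\F^\perp$ is of Fock type, but it is so away from $k=0$.

\begin{lemma}\label{lem:factor}
For $k_0>0$ there is a factorization $\HH=\F_{k_0}\otimes\mathcal S_{k_0}$, where $\F_{k_0}$ is the Fock space of the modes $k\ge k_0$. In it $P_+=d\Gamma(k)\otimes1+1\otimes P'$ with $P'\ge0$.
\end{lemma}

\begin{proof}
Take $\xi$ with bounded $k$-support in $[k_0,\infty)$. Then $a(\xi)$ and $a^*(\xi)$ preserve the vectors of bounded $P_+$, and $a(\xi)$ lowers $P_+$ by at least $k_0$. Let $\mathcal S_{k_0}$ be the closure of the space of such vectors annihilated by all these $a(\xi)$. The creation operators define an isometry $\F_{k_0}\otimes\mathcal S_{k_0}\to\HH$ that intertwines lightlike translations. If it were not onto, the complement of its range would contain a nonzero vector of bounded $P_+$. Applying annihilation operators as long as possible would give a nonzero vector of $\mathcal S_{k_0}$ in that complement, which is absurd.
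\end{proof}

Letting $k_0\to0$ shows that the unitaries $e^{iJ(g)}$ satisfy the Weyl relations. For an open subset $S$ of the null plane, the \textbf{current algebra} $\N(S)$ is generated by those with $\supp g\subset S$. For an interval $I$ we write $\N(I)=\N(I\times\RR)$. If $S$ is bounded on one side in $x$, then $\Omega$ is separating for $\N(S)$. Restriction to $\F$ then identifies $\N(S)$ with the null plane algebra of the free field.

\subsection{The Wick square}

Let $K$ be a bounded real symmetric operator on $L^2(dy)$, for example multiplication by a function $C$. By Lemma \ref{lem:factor}, the commuting operators $d\Gamma(k1_{k\ge k_0})$ increase as $k_0\to0$ and are bounded by $P_+$. Hence
\[
P(K)=\lim_{k_0\to0}d\Gamma(k1_{k\ge k_0}\otimes K)
\]
exists strongly on $D(P_+)$. It commutes with $P_+$ and satisfies $\pm P(K)\le\|K\|P_+$. We use the same symbol for its self-adjoint closure. For $\Psi\in D(P_+)$,
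\begin{equation}\label{eq:psi}
\<\Psi,P(K)\Psi\>=\<\psi,K\psi\>,\qquad \psi(k,y)=\sqrt k\,a(k,y)\Psi\ \in\mathfrak h\otimes\HH .
\end{equation}
The unitary $e^{iP(K)}$ fixes $\Omega$ and acts on the current by $\xi\mapsto e^{ikK}\xi$. It is multiplicative in commuting $K$, and strongly continuous under norm limits and bounded monotone limits of $K$. Also $V_rP(K)V_r^*=rP(K)$.

For a real unit vector $e\in L^2(dy)$, put $J_e(f)=J(f\otimes e)$ and $P_e=P(|e\>\<e|)$. Let $\N_e(I)$ be the algebra generated by $J_e$ in $I$.

\begin{lemma}\label{lem:wick}
Let $f$ be real with $f'\in C_c^\infty(\RR)$. Then $T_e(f)=\int f(x)\,{:}J_e(x)^2{:}\,dx$ is an essentially self-adjoint operator on $D(P_+)$, bounded relative to $P_+$ uniformly in $e$. It is affiliated with $\N_e(I)$ if $I$ is an open interval or half-line containing $\supp f$. Moreover $T_e(1)=P_e$.
\end{lemma}

\begin{proof}
Put $\psi(k)=\sqrt k\,a_e(k)\Psi$ and $\xi_k(k')=\sqrt{k'}\,\hat f(k+k')$. The form is defined by
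\[
2\pi\<\Psi,T_e(f)\Psi\>=\iint\hat f(k-k')\<\psi(k),\psi(k')\>\,dk\,dk'+\re\int\<a_e^*(\xi_k)\Psi,\psi(k)\>\,dk .
\]
For $f=1$ this gives $P_e$. By the commutation relations,
\[
\int\|a_e^*(\xi_k)\Psi\|^2dk=\int\Big\|\int\overline{\hat f(k+k')}\,\psi(k')\,dk'\Big\|^2dk+\frac\pi2\|f'\|_2^2\|\Psi\|^2 .
\]
The Toeplitz and Hankel operators appearing here have norm at most $2\pi\|f\|_\infty$. Hence $\pm T_e(f)\lesssim(\|f\|_\infty+\|f'\|_2)(1+P_+)$. Since $i[P_+,T_e(f)]=-T_e(f')$, the commutator theorem applies.

Now mollify $J_e$ in $x$ and multiply $f$ by a wide cutoff function. The bounds are uniform and the forms converge as these regularizations are removed. So the operators converge weakly on $D(P_+)$. Up to a constant, each regularized operator $T$ is an integral of squares of currents supported in $I$. It therefore satisfies
\[
\<T\Psi,A\Psi'\>=\<A^*\Psi,T\Psi'\>\qquad(A\in\N_e(I)',\ \Psi,\Psi'\in C^\infty(P_+)).
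\]
This identity passes to $T_e(f)$ and gives the affiliation.
\end{proof}

For $K=\sum_iK_i|e_i\>\<e_i|$ of trace class, put $T_K=\sum_iK_iT_{e_i}$. Then
\begin{equation}\label{eq:tau}
T_K(f)\Omega=\hat f(P_+)\,\tau_+(K),\qquad \tau_+(K)=\iint K(y,y')\,{:}J(0,y)J(0,y'){:}\,\Omega\;dy\,dy' .
\end{equation}
Here $\tau_+(K)$ is a generalized two-particle vector. Its spectral measure for $P_+$ is a constant times $\|K\|_{\rm HS}^2\,k^3dk$. The current $\bar J=\partial_-\phi$ on the plane $x_+=0$ defines $\tau_-(K)$ in the same way.

\section{The momentum sum rule}\label{sec:sum}

We want to show that $P(1)=P_+$. The key point is that $P(1)$ is conserved in $x_-$. We shall see that its failure to be conserved is controlled by
\[
Y(K)=P_-^2\,\tau_+(K)-P_+^2\,\tau_-(K),
\]
with $K$ close to the identity. This vector can be estimated in the Euclidean theory.

In Sections \ref{sec:force}--\ref{sec:ward}, points are Euclidean, $x=(x_0,x_1,x_2)$, and $\phi$ denotes the rescaled field $\e^{1/2}\phi(\e x)$ with $\e$ small. Constants do not depend on $\e$. We write $\alpha\prec\alpha'$ if $\alpha\lesssim\e^{-\delta}\alpha'$ for every $\delta>0$. We fix a radial $\beta\in C_c^\infty(B_1)$ with $\beta\ge0$ and $\int\beta=1$. A subscript $x$ denotes translation by $x$.

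\subsection{The effective force}\label{sec:force}

Put
\[
n=60,\qquad \sB=(1-\nabla^2)^n,\qquad \sN=1+\sB,\qquad \sA=(G_0+\sN)^{-1}.
\]
The symbols of $\sA$ and $G_0\sA$ are rational without real poles, so their kernels decay exponentially. Let $\zeta$ be an independent Gaussian field with covariance $\sN$. Its restrictions to disjoint open sets are independent. Let $\nu$ be the law of $u=\phi+\zeta$, and $\gamma$ the law of $X+\zeta$. By (E1), under both laws the local $H^{-n-2}$ norms of $u$ have bounded moments of all orders. Both laws are carried by the space $\X$ of $u$ with $e^{-c_0\sqrt{1+|x|^2}}u\in H^{-2n}$, where $c_0>0$ is small.

\begin{proposition}\label{pr:force}
There is a Euclidean covariant map $v:\X\to H^{2n}_{\rm loc}$ with $v(0)=0$ such that
\begin{equation}\label{eq:ibp}
\E_\nu\big[\<f,\sA u+v(u)\>F(u)\big]=\E_\nu\big[D_fF(u)\big]
\end{equation}
for test functions $f$ and smooth cylinder functions $F$. The derivative $Dv(u)$ is a symmetric bilinear form. Uniformly in $u$,
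\begin{align}
|Dv(u)[f,f']|&\lesssim e^{-c\operatorname{dist}(\supp f,\supp f')}\|f\|_{H^{-2n}}\|f'\|_{H^{-2n}},\label{eq:decay}\\
|D^jv(u)[f_0,\dots,f_j]|&\lesssim_j\textstyle\prod_i\|f_i\|_{H^{-2n}}\qquad(j\ge1).\label{eq:higher}
\end{align}
\end{proposition}

The proof is in Appendix \ref{app}. Under $\gamma$, \eqref{eq:ibp} holds with $v=0$. We now show that $v$ is small.

Let $\chi_R$ be a smooth radial cutoff supported in $B_R$ and equal to $1$ on $B_{R/2}$. A function $O(u)$, possibly depending on $\e$, is \textbf{quasi-local} if for every $p<\infty$, under both $\nu$ and $\gamma$,
\[
\|O\|_p\lesssim1,\qquad\|O(u)-O(\chi_Ru)\|_p\lesssim e^{-cR}.
\]
We put $\|O\|_*=\|O\|_{L^2(\nu)}+\|O\|_{L^2(\gamma)}+\e$. Products of quasi-local functions are quasi-local, and $\|OO'\|_*\prec\|O\|_*$ by H\"older's inequality. For $f$ supported near the origin, $\<f,v\>$ is quasi-local by \eqref{eq:decay}. So is $Dv[f,f']$, because by \eqref{eq:higher} it is uniformly approximated by difference quotients.

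\begin{lemma}\label{lem:compare}
If $O$ is quasi-local, then $|\E_\nu O-\E_\gamma O|\prec\e^{2/3}\|O\|_*$. Consequently
\[
\|O\|_*\prec\min\big(\|O\|_{L^2(\nu)},\|O\|_{L^2(\gamma)}\big)+\e^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $R=\e^{-\delta}$. Up to an error smaller than every power of $\e$, we may assume that $O$ depends only on $u$ in $B_R$. Translate the coupling (E3) by an independent uniform point of the unit ball, and then rescale. This gives $\phi=X+Z$ with
\[
\E Z(x)=0,\quad\|Z(x)\|_3\lesssim\e^{1/2},\quad\|Z(x)-Z(0)\|_2\lesssim\e^{2/3}\qquad(|x|\le2\e^{-1/2}).
\]
For $|x|\le\e^{-1/2}$ put $Z^x=1_{B_R(x)}Z$ and $z=\|Z^x\|_{L^2(\RR^3)}$. Then
\begin{multline*}
\Big|\E_\zeta\big[O_x(\phi+\zeta)-O_x(X+\zeta)\big(1+\<\zeta,\sN^{-1}Z^x\>\big)\big]\Big|\\
\lesssim z^{3/2}\big(\|O_x(\phi+\zeta)\|_{L^2(\zeta)}+\|O_x(X+\zeta)\|_{L^2(\zeta)}\big).
\end{multline*}
For $z\le1$ this follows by expanding the Cameron--Martin density, since $\sN\ge1$. For $z>1$ it follows from the Schwarz inequality. The right side has expectation $\lesssim R^3\e^{3/4}\|O\|_*$. Replacing $Z^x$ by $Z(0)1_{B_R(x)}$ costs $\lesssim R^3\e^{2/3}\|O\|_*$. Up to these errors,
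\[
\E_\nu O-\E_\gamma O=\E\big[Z(0)\,O'_x(X)\big],\qquad O'(X)=\E_\zeta\big[O(X+\zeta)\<\zeta,\sN^{-1}1_{B_R}\>\big].
\]
The function $O'$ depends only on $X$ in $B_R$, and $\|O'\|_2\lesssim R^{3/2}\|O\|_*$. The maximal correlation of $X$ between two such balls at distance $d$ is $O(R/d)$: for a Gaussian field it suffices to check this on linear functionals. So the average of $O'_x$ over $|x|\le\e^{-1/2}$ has standard deviation $\lesssim R^2\e^{1/4}\|O\|_*$. As $Z(0)$ is centred and of size $\e^{1/2}$, the first claim follows. The second follows by applying the first to $|O|^2$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $B,B'$ be unit balls. The norm of $v$ in $H^{n+3}(B)$, and the norm of $Dv$ as a bilinear form on elements of $H^{-n-3}$ supported in $B$ and $B'$, are $O(\e^{0.61})$ in $L^2(\nu)$ and in $L^2(\gamma)$, uniformly in $B,B'$.
\end{lemma}

\begin{proof}
We may centre $B$ at the origin. Let $O=\<f,v\>$, with $f$ supported near $B$ and $\|f\|_{H^{-n}}\le1$. The Cameron--Martin space of $\zeta$ is $H^{-n}$. So for $\|f'\|_{H^{-n}}\le1$, $|t|\le1$ and $p<2$, both measures satisfy $\|O(\cdot+tf')\|_p\lesssim\|O\|_2$. Approximate $D_{f'}O$ by a finite difference formula of high order with step $\e^{-\delta}$, using \eqref{eq:higher}. Since $D_{f'}O$ is bounded, interpolation gives
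\begin{equation}\label{eq:deriv}
\|D_{f'}O\|_*\prec\|O\|_* .
\end{equation}

Put $O_1=D_fO-\<f,\sA u\>O$, so that $\|O_1\|_*\prec\|O\|_*$. Formula \eqref{eq:ibp} extends by approximation to $F=O$. It gives $\E_\nu O_1=\E_\nu O^2$, whereas $\E_\gamma O_1=0$. By Lemma \ref{lem:compare}, $\|O\|_*^2\prec\e^{2/3}\|O\|_*+\e^{4/3}$. Thus $\|O\|_*\prec\e^{2/3}$, and the same holds for $D_{f'}O$ by \eqref{eq:deriv}.

Locally the embedding $H^{s+2}\subset H^s$ is Hilbert--Schmidt. Hence the two norms in the statement are $\prec\e^{2/3}$ if $n+3$ is replaced by $n-2$. They are $O(1)$ if it is replaced by $2n$. Interpolation gives the exponent $\frac23(1-\frac5{n+2})>0.61$.
\end{proof}

\subsection{Variables with spin}

Let $\theta$ be the reflection in $x_0=0$. For a square integrable function $O$ of $\phi$ in $\{x_0>0\}$, let $[O]\in\Omega^\perp$ be the Osterwalder--Schrader vector of $O-\E O$. If $O$ also depends on $\zeta$, we first average over $\zeta$. We say that $O$ has \textbf{spin} $j$ if a rotation by $\alpha$ in the $(x_0,x_1)$-plane multiplies it by $e^{ij\alpha}$. The following is a form of the unitarity bound that needs no conformal invariance.

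\begin{lemma}\label{lem:spin}
Let $O$ have spin $j\neq0$ and depend only on the field in $B_R$. Then, for $s\ge R$,
\[
\Big\|\Big[\int h(y)\,O_{(s,x_1,y)}\,dy\Big]\Big\|\lesssim(R/s)^{|j|}R^{1/2}\|O\|_2\,\|h\|_2 .
\]
\end{lemma}

\begin{proof}
First let $O'$ have spin $j$ and depend on the field in the cylinder $x_0^2+x_1^2<R^2$. The function $\Gamma(x_0,x_1)=\E[\overline{\theta O'}\,O'_{(x_0,x_1,0)}]$ has angular dependence $e^{\pm2ij\alpha}$. For $x_0>2R$ it equals $\<\Psi,e^{-(x_0-2R)H-ix_1P_1}\Psi\>$, where $\Psi=[O'_{(R,0,0)}]$. Since $|P_1|\le H$, on the axis $x_1=0$ we get
\[
\frac{2|j|}{x_0}\Gamma=|\partial_1\Gamma|\le-\partial_0\Gamma .
\]
Therefore
\begin{equation}\label{eq:spin}
\|[O'_{(s,0,0)}]\|\le(R/s)^{|j|}\|O'\|_2 .
\end{equation}
We apply this to $O'=\int h(y)O_{(0,0,y)}dy$. To get $\|O'\|_2\lesssim R^{1/2}\|O\|_2\|h\|_2$, it suffices to show
\[
|\E\,\overline O\,O_{(0,0,y)}|\lesssim(R/y)^2\|O\|_2^2\qquad(y\ge8R).
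\]

Take $x_2$ as the time direction, and decompose $O=\sum_{l\ge1}O^l$ under $SO(3)$. Each $O^l$ is a weight vector of an irreducible subspace. Choose in that subspace a highest weight vector of the same norm, for an axis perpendicular to the $x_2$-axis. Averaging it against a character of the rotations about the $x_2$-axis gives $O^l$ times a number of modulus $2^{-l}\binom{2l}{l+j}^{1/2}\ge2^{-l}$. By \eqref{eq:spin}, the vector of $O^l$ at time $y/2$ has norm at most $(4R/y)^l\|O\|_2$. Sum over $l$, do the same for the mirror image of $O$, and use the Schwarz inequality.
\end{proof}

\subsection{The Ward identity}\label{sec:ward}

We write $O\approx0$ if, for large $x_0$,
\[
|\Cov(O_x,F(u))|\lesssim e^{-cx_0}\|F\|
\]
for every quadratic polynomial $F$ whose kernel is a Schwartz function supported at negative times. Here $\|F\|$ is a fixed Schwartz norm of the kernel.

Call a linear operator $\sh$ \textbf{localized} if its range is supported in a fixed ball and $\sh\,e^{c\sqrt{1+|x|^2}}$ is bounded from $H^{s+1}$ to $H^s$ for $|s|\le2n$. For such an operator, $\<\sh u,v\>$ is quasi-local and
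\begin{equation}\label{eq:eom}
\<\sh\phi,\sA\phi\>+\<\sh u,v(u)\>\approx0,\qquad\|\<\sh u,v\>\|_*\lesssim\e^{0.6}.
\end{equation}
The bound follows from Lemma \ref{lem:small}. To see the first relation, let $\sh$ have finite rank. By \eqref{eq:ibp}, a translate of $\<\sh u,\sA u+v\>$ is uncorrelated with $F(u)$ once the range of $\sh$ lies at positive times. Replacing $\<\sh u,\sA u\>$ by $\<\sh\phi,\sA\phi\>$ removes only the contractions of $\zeta$ with $F$. These are exponentially small, because $\sN$ is a differential operator. The general case follows by approximation.

Put $\phi_\beta=\beta*\phi$ and $t_{ij}=\partial_i\phi_\beta\,\partial_j\phi_\beta$. The \textbf{strain} of a vector field $\eta$ is $e_{ij}=\frac12(\partial_i\eta_j+\partial_j\eta_i)$.

\begin{proposition}\label{pr:ward}
There is a Euclidean covariant symmetric tensor distribution $r_{ij}$, depending on $u$, with the following properties. For each tensor $e\in C_c^\infty$, the function $r(e)$ is quasi-local and $\|r(e)\|_*\lesssim\e^{0.6}$. If $e$ is the strain of a divergence free $\eta\in C_c^\infty$, then $t(e)+r(e)\approx0$.
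\end{proposition}

\begin{proof}
We apply \eqref{eq:eom} to $\sh=\eta\cdot\nabla$ and express both terms through $e$.

\emph{The quadratic term.} Put $\alpha=\sA\phi$ and $\varphi=G_0\sA\phi$, so that $\phi=\varphi+\sN\alpha$ and $-\nabla^2\varphi=\alpha$. Then
\[
\<\eta\cdot\nabla\phi,\alpha\>=\int e_{ij}\,\partial_i\varphi\,\partial_j\varphi+\tfrac12\<[\eta\cdot\nabla,\sN]\alpha,\alpha\> .
\]
Since $[\nabla^2,\eta\cdot\nabla]=2\partial_i\circ e_{ij}\partial_j$, the commutator is a differential operator of order $2n$ that depends linearly and covariantly on $e$. Next, $\phi_\beta-\varphi=\omega*\alpha$ with $\omega=G_0(\beta-\delta)+\sN\beta$. This function has compact support by Newton's theorem. Hence
\[
\<\eta\cdot\nabla\phi,\sA\phi\>=t(e)+\<\sh_e\phi,\sA\phi\>,\qquad
\sh_e\phi=\tfrac12[\eta\cdot\nabla,\sN]\alpha+\omega*\partial_j\big(e_{ij}\partial_i(\varphi+\phi_\beta)\big).
\]
Written in terms of $e$, the operator $\sh_e$ is defined and localized for every symmetric $e\in C_c^\infty$.

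\emph{The interaction term.} Let $u'$ be independent with law $\gamma$, and put $u_s=u\sin s+u'\cos s$. Define a Lagrangian density by
\[
\mathcal L_x(u)=\E'\int_0^{\pi/2}\<\beta_x\,\partial_su_s,\,v(u_s)\>\,ds .
\]
Its derivative is
\begin{equation}\label{eq:DL}
D_f\mathcal L_x=\E'\int_0^{\pi/2}\Big(\cos s\,\<\beta_xf,v(u_s)\>+\sin s\,Dv(u_s)[\beta_x\partial_su_s,f]\Big)ds .
\end{equation}
Integrate over $x$. Because $Dv$ is symmetric, the integrand becomes $\partial_s(\sin s\,\<f,v(u_s)\>)$. Thus $\int D_f\mathcal L_x\,dx=\<f,v(u)\>$ for compactly supported $f$.

Let $\rho^x$ be the Killing field with the same value and curl as $\eta$ at $x$. By covariance, $D_{\rho^x\cdot\nabla u}\mathcal L_x=\eta(x)\cdot\nabla_x\mathcal L_x$. This integrates to zero, as $\eta$ is divergence free. By Taylor's formula, $\eta-\rho^x$ equals the vector field
\[
\eta^{e,x}_i(x+d)=e_{ij}(x)d_j+\int_0^1(1-t)\,(2\partial_je_{il}-\partial_ie_{jl})(x+td)\,d_jd_l\,dt ,
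\]
which is defined for every symmetric $e$. So $\<\eta\cdot\nabla u,v\>=r'(e)$, where
\[
r'(e)=\int D_{\eta^{e,x}\cdot\nabla u}\,\mathcal L_x\;dx .
\]
The field $\eta^{e,x}(x+d)$ grows at most quadratically in $d$ and vanishes for $|d|<\operatorname{dist}(x,\supp e)$. Split it into pieces supported in unit balls. By \eqref{eq:decay} and \eqref{eq:DL}, the sum over pieces and the integral over $x$ converge exponentially, and $r'(e)$ is quasi-local.

If $u$ has law $\gamma$, so has $u_s$. Both $\nabla u$ and $\partial_su_s$ have all moments in $H^{-n-3}_{\rm loc}$. Lemma \ref{lem:small} therefore gives $\|r'(e)\|_{L^2(\gamma)}\prec\e^{0.61}$. By Lemma \ref{lem:compare}, $\|r'(e)\|_*\lesssim\e^{0.6}$.

A second application of \eqref{eq:eom} shows that $r(e)=r'(e)-\<\sh_eu,v\>$ has the required properties.
\end{proof}

\subsection{Conservation of the momentum of the current}

We return to the original units.

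\begin{proposition}\label{pr:Y}
Let $L=\e^{-10}$. There are real symmetric trace class operators $K_\e$, uniformly bounded and converging weakly to $1$, such that $Y(K_\e)$ has transverse momentum $|P_y|\le1/L$ and
\[
\|(1+H)^{-8}\,Y(K_\e)\|=o(L^{1/2})\qquad(\e\to0).
\]
\end{proposition}

\begin{proof}
We choose a small $\delta>0$ and then a large integer $q$ below. Let $h_0$ be a real Schwartz function with $h_0(0)=1$ and Fourier support in $[-1,1]$. Let $\kappa$ be smooth, even and supported in $1\le|y|\le2$, with integral $1$ and vanishing moments of orders $1,\dots,q$. Write $\kappa^b=b^{-1}\kappa(\cdot/b)$ and put
\[
K_\e(y,y')=h_0\Big(\frac{y+y'}{2L}\Big)\,\kappa^{\e^{1+\delta}}(y-y') .
\]
Only the norm estimate needs proof. For this we use the rescaled units once more. In them the splitting distance is $b=\e^\delta$, and the transverse weight is $h(y)=h_0(\e^{11}y)$.

\emph{Step 1: Euclidean form of $Y$.} Put $\partial=\partial_0-i\partial_1$ and
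\[
\Theta(x)=\int\kappa^b(y)\,\partial\phi\big(x+(0,0,\tfrac y2)\big)\,\partial\phi\big(x-(0,0,\tfrac y2)\big)\,dy .
\]
The two points are distinct, so the Schwinger functions define the vector $[\Theta(x)]$. After damping by $e^{-x_0H}$, a product of two fields applied to $\Omega$ is analytic at spacelike separation. Under continuation $\partial$ becomes $\sqrt2\,i\partial_-$. Hence
\[
\int h(y)\,[\Theta(x_0,x_1,y)]\,dy=-2e^{-x_0H-ix_1P_1}\tau_-(K_\e),
\]
and the same holds for $\overline\Theta$ and $\tau_+$.

Let $\e^{-1/2}\le s\le\e^{-1}$. Let $g(x_0,x_1)\ge0$ be a bump function of integral $1$ at scale $s$, supported within $s/2$ of $(s,0)$. Put $\Lambda=\beta*(g\otimes h)$. Then
\[
[\im\Theta(\bar\partial^2\Lambda)]=-2i\iint g(z)\beta(x)\,e^{-(z_0+x_0)H-i(z_1+x_1)P_1-ix_2P_y}\,dz\,dx\;Y(K_\e).
\]
The multiplier is bounded away from zero where $H\le1/s$. Thus
\begin{equation}\label{eq:low}
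\|1_{H\le1/s}\,Y(K_\e)\|\lesssim\|[\im\Theta(\bar\partial^2\Lambda)]\| .
\end{equation}

\emph{Step 2: smoothing.} Define $\tilde\Theta$ by convolving both fields in $\Theta$ with a radial mollifier at scale $b^2$, whose moments of orders $1,\dots,q$ vanish. We claim that $\|[\Theta(x)]-[\tilde\Theta(x)]\|\lesssim b^{q-3}$ for $x_0\ge1$.

The norm decreases with $x_0$, so take $x_0=10b$. Its square involves the four-point function near the corners of a rectangle of size comparable to $b$. Each corner is separated from the other three by a plane. Reflection positivity in that plane and (E1) bound all derivatives in that one variable, as distributions in the others. By elliptic regularity, derivatives of total order $j$ are $O(b^{-2-j})$ there. Taylor's formula proves the claim.

Next replace $\phi$ by $\phi_\beta$ in $\tilde\Theta$. By Taylor's formula, the result is $(\partial\phi_\beta)^2+O(b^q)$ in $L^2$. Moreover $\phi-\phi_\beta=\omega'*\sA\phi$, where the distribution $\omega'=(G_0+\sN)(\delta-\beta)$ has compact support. Hence
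\begin{equation}\label{eq:split}
\tilde\Theta(0)=(\partial\phi_\beta)^2(0)+b^{-n_0}\<\sh'\phi,\sA\phi\>+O(b^q).
\end{equation}
Here $\sh'$ is localized uniformly in $b$ and has the same spin as $\partial^2$. The exponent $n_0$ depends on $n$ but not on $q$ or $\delta$. We choose $\delta$ with $(n_0+3)\delta\le0.05$, and then $q$ with $(q-3)\delta\ge11$. All errors $O(b^{q-3})$ then remain bounded after integration against $h$.

\emph{Step 3: the Ward identity.} Put $Q=\im\tilde\Theta(\bar\partial^2\Lambda)$. The vector field $(-\partial_1\Lambda,\partial_0\Lambda,0)$ is a superposition of translates of one divergence free field in $C_c^\infty$. If $e$ is its strain, then every symmetric tensor $t$ satisfies
\[
t(e)=-\tfrac12\im\,(t_{00}-t_{11}-2it_{01})(\bar\partial^2\Lambda)+\text{terms containing }h' .
\]
Note that $\|h'\|_1\lesssim1$. Apply Proposition \ref{pr:ward}, \eqref{eq:split} and \eqref{eq:eom}. They show that, in its covariance with $\theta Q$, the variable $Q$ may be replaced by
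\[
\im\iint\bar\partial^2g(z)\,h(y)\,O_{(z,y)}\,dz\,dy+Q' .
\]
Here $O$ has spin $\pm2$, the function $b^{n_0}O$ is quasi-local, and $\|O\|_2\lesssim b^{-n_0}\e^{0.6}$. The term $Q'$ is a superposition, of bounded total weight, of quasi-local functions centred at times at least $s/2$.

Cut off all quasi-local functions at radius $R=\e^{-\delta}$. The errors from this and from the relation $\approx$ are smaller than every power of $\e$, because $\|h\|_1$ and the Schwartz norms of $\theta Q$ are bounded by powers of $1/\e$. Now $\Cov(Q,\theta Q)=\|[Q]\|^2$ and $\|\bar\partial^2g\|_1\lesssim s^{-2}$. The Schwarz inequality and Lemma \ref{lem:spin} give
\[
\|[Q]\|\lesssim\e^{0.55}s^{-4}\|h\|_2+1 .
\]

\emph{Step 4: original units.} Rescaling multiplies $Y$ by $\e^4$, and $\|h\|_2\lesssim(L/\e)^{1/2}$. With $E=1/(\e s)$, \eqref{eq:low} becomes
\[
\|1_{H\le E}\,Y(K_\e)\|\lesssim(\e^{0.05}E^4+\e)\,L^{1/2}\qquad(1\le E\le\e^{-1/2}).
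\]
For higher energies we use \eqref{eq:tau}, which gives
\[
\|(1+H)^{-5}Y(K_\e)\|\lesssim\|K_\e\|_{\rm HS}\lesssim\e^{-(1+\delta)/2}L^{1/2}.
\]
The remaining factor $(1+H)^{-3}$ is $O(\e^{3/2})$ there. Summing over dyadic $E$ completes the proof.
\end{proof}

\begin{theorem}\label{th:sum}
In every massive $\phi^4_3$ model, $P(1)=P_+$.
\end{theorem}

\begin{proof}
Let $A$ and $A'$ be smooth self-adjoint local operators in $\{x_+>1,\,x_-<-1\}$ and $\{x_+<-1,\,x_->1\}$. Put $\Phi=AA'\Omega$ and
\[
\Pi_K(t)=\<A'\Omega,\,e^{itP_-}P(K)e^{-itP_-}A\Omega\>,\qquad|t|<1 .
\]
As in \cite{HKT17}, we use that each half of the light ray is spacelike to one of the two operators. Let $K$ be of trace class. Let $f$ increase smoothly from $0$ to $1$ inside $(-1,1)$, so that $P(K)=T_K(f)+T_K(1-f)$. After translation by $t$, the first term commutes with $A'$ and the second with $A$, by Lemma \ref{lem:wick}. Since $P(K)\Omega=0$,
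\[
\Pi_K(t)=-2i\im\<\Phi,e^{itP_-}T_K(f)\Omega\>,\qquad T_K(f)\Omega=\int f'(x)\,e^{ixP_+}\,iP_+^{-1}\tau_+(K)\,dx .
\]
Differentiate twice and insert $P_-^2\tau_+=P_+^2\tau_-+Y$:
\[
\Pi_K''(0)=2i\int f'(x)\Big(\partial_x\im\<\Phi,e^{ixP_+}\tau_-(K)\>+\im\<\Phi,e^{ixP_+}iP_+^{-1}Y(K)\>\Big)dx .
\]
The first term vanishes. Indeed, in the region $|x_\pm|<1$ the Wick square of $\bar J$ commutes with the self-adjoint operator $AA'$, so the matrix element is real.

For the second term take $K=K_\e$. Let $\Phi^\perp$ be the component of $\Phi$ in $\Omega^\perp$, where $P_+^{-1}\lesssim H$. The vector $(1+H)^9\Phi^\perp$ is created by a local operator. By exponential clustering, its spectral measure for $P_y$ has a bounded density. Proposition \ref{pr:Y} gives
\[
|\Pi_{K_\e}''(0)|\lesssim\|1_{|P_y|\le1/L}(1+H)^9\Phi^\perp\|\;\|(1+H)^{-8}Y(K_\e)\|=O(L^{-1/2})\,o(L^{1/2}).
\]
By \eqref{eq:psi}, $\Pi_{K_\e}''(0)\to\Pi_1''(0)$. So $\Pi_1''(0)=0$.

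The vectors $A\Omega$ span a core for each power of $H$, and so do the vectors $A'\Omega$. Hence $[P_-,[P_-,P(1)]]=0$ as a form on $C^\infty(H)$. For $\Psi$ in this space, $t\mapsto\<\Psi,e^{itP_-}P(1)e^{-itP_-}\Psi\>$ is affine and nonnegative, so it is constant. Thus $P(1)$ commutes with $P_-$.

The unitary $U_s=e^{isP_+}e^{-isP(1)}$ commutes with every $J(g)$ and with $P_\pm$. It therefore commutes with the spacetime field $\partial_+\phi$, hence with $\phi(F)-e^{ixP_+}\phi(F)e^{-ixP_+}$ for $F\in C_c^\infty$. As $x\to\infty$ the second term tends weakly to $0$ on $D(H)$. By the uniform $H$-bound it suffices to check this on vectors created by smooth operators spacelike to all the translates, and there it follows from the Riemann--Lebesgue lemma. So $U_s$ commutes with all $\phi(F)$. As it fixes $\Omega$, it equals $1$.
\end{proof}

\section{Modular operators and null plane algebras}\label{sec:modular}

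\subsection{Null cuts}

Let $C:\RR\to\RR$ be bounded and continuous. The \textbf{null cut} $N_C$ is the part $x_+>C(y)$ of the null plane, and $N_C^\dagger$ is the part $x_+<C(y)$. The points spacelike to the whole curve $\{(C(y),0,y)\}$ form two open regions, $D_C$ in $x_-<0$ and $D_C'$ in $x_->0$. They are spacelike to each other, because a causal segment between them would meet the null plane both in $N_C$ and in $N_C^\dagger$. For constant $C=s$ we have $D_C=W_s$. Let $\Delta_C$ be the modular operator of $(\A(D_C),\Omega)$.

\begin{theorem}\label{th:modular}
For every bounded continuous $C$ and every constant $M>\sup C$,
\[
\A(D_C)=e^{iP(C)}\A(W_0)e^{-iP(C)}=\A(W_M)\vee\N(N_C)=\A(D_C')' .
\]
The space $D(P_+)\cap D(\log\Delta_0)$ is a core for $\log\Delta_C$, and on it
\begin{equation}\label{eq:main}
\log\Delta_C=\log\Delta_0+2\pi P(C),\qquad P(C)=\int dx\,dy\;C(y)\,{:}J(x,y)^2{:}\,.
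\end{equation}
The modular group acts geometrically on null cuts:
\[
\Ad\Delta_{C_1}^{it}\big(\A(D_{C_2})\big)=\A\big(D_{C_1+e^{-2\pi t}(C_2-C_1)}\big).
\]
In particular, $\A(D_{C_2})\subset\A(D_{C_1})$ is a HSMI whenever $C_1\le C_2$.
\end{theorem}

\begin{proof}
We first move a single transverse mode $e$. Let $s,\epsilon>0$, and let the bounded operator $A$ commute with $\N_e(-\infty,M)$. Write $1=f_1+f_2$ with $\supp f_1\subset(-\infty,M-s)$ and $\supp f_2\subset(M-s-\epsilon,\infty)$. For $0\le s'\le s$, the operator $\Ad e^{-is'P_e}(A)$ commutes with $\N_e(-\infty,M-s)$, hence with $T_e(f_1)$. Lemma \ref{lem:wick} allows us to use Trotter's formula for $T_e(f_2)=P_e-T_e(f_1)$. It gives
\begin{equation}\label{eq:inner}
\Ad e^{-isP_e}(A)=\Ad e^{-isT_e(f_2)}(A),\qquad e^{-isT_e(f_2)}\in\N_e(M-s-\epsilon,\infty).
\end{equation}

For small $\epsilon$ choose a step function $C'$ with $C+2\epsilon\le C'\le C+3\epsilon<M$. Take a real orthonormal basis $(e_i)$ of test functions, each supported in one step. Then $M-C'=\sum_is_i|e_i\>\<e_i|$ with $s_i>0$. Apply \eqref{eq:inner} to an element of $\A(W_M)$ for $e_1,e_2,\dots$ in turn. This is allowed because $P_{e_i}$ commutes with $J_{e_j}$ for $i\ne j$. Passing to the strong limit, and then letting $\epsilon\to0$, we obtain
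\[
\Ad e^{-iP(M-C)}\big(\A(W_M)\big)\subset\A(W_M)\vee\N(N_C)\subset\A(D_C).
\]
The last inclusion follows from Proposition \ref{pr:current}. By Theorem \ref{th:sum}, the left side is $\Ad e^{iP(C)}(\A(W_0))$.

The mirror argument gives $\Ad e^{iP(C)}(\A(W_0'))\subset\A(D_C')$. By locality and wedge duality,
\[
\A(D_C)\subset\A(D_C')'\subset\Ad e^{iP(C)}\big(\A(W_0)\big).
\]
So all these algebras coincide. Since $e^{iP(C)}\Omega=\Omega$,
\[
\Delta_C^{it}=e^{iP(C)}\Delta_0^{it}e^{-iP(C)}=e^{i(1-e^{-2\pi t})P(C)}\Delta_0^{it}.
\]
This group preserves the dense space $D(P_+)\cap D(\log\Delta_0)$, which is therefore a core. Differentiation gives \eqref{eq:main}. The geometric action follows from the same formula and $e^{iP(C_1)}e^{iP(C_2)}=e^{iP(C_1+C_2)}$.
\end{proof}

The identity $\A(D_C)=\A(W_M)\vee\N(N_C)$ is a form of the determinism postulated in \cite{Wal12}: the exterior algebra is generated by the horizon current and any later exterior algebra. Linearity of $P$ gives the Markov property of \cite{CTT17} on the common core:
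\[
\log\Delta_{C_1}+\log\Delta_{C_2}=\log\Delta_{\min(C_1,C_2)}+\log\Delta_{\max(C_1,C_2)} .
\]

\subsection{Observables between two cuts}

The largest algebra that can be assigned to the region between two cuts is the relative commutant. It contains nothing beyond the current.

\begin{theorem}\label{th:null}
For bounded continuous $C_1<C_2$,
\[
\A(D_{C_1})\cap\A(D_{C_2})'=\N\big(\{C_1(y)<x<C_2(y)\}\big).
\]
These algebras, with the vacuum state, are thus isomorphic to those of the free field.
\end{theorem}

\begin{proof}
The inclusion $\supset$ follows from Proposition \ref{pr:current}. For the converse we start with constant cuts. Put $\R(s,s')=\A(W_s)\cap\A(W_{s'})'$.

\emph{Step 1: $\R(0,1)$ is neutral.} Let $f,e\in C_c^\infty(\RR)$ with $f=1$ near $[0,1]$. We claim that $J(f\otimes e)$ commutes with $\R(0,1)$. Write $f'=\omega_1-\omega_2$, with $\omega_1$ supported in $x<0$ and $\omega_2$ in $x>1$. Let $\alpha^\pm_t$ be rescaled mollifiers in $x_-$, supported in $\pm[t,2t]$. The field
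\[
\phi(\omega_2\otimes\alpha_t^-\otimes e)-\phi(\omega_1\otimes\alpha_t^+\otimes e)
\]
is localized in $W_1\cup W_0'$, so it commutes with $\R(0,1)$.

If $\alpha_t^+$ is replaced by $\alpha_t^-$, this field converges to $J(f\otimes e)$ on $D(H)$ as $t\to0$. The difference is an average of $x_+$-translates of $\bar J(g_t)$, where $g_t=g_1(\cdot/t,\cdot)$ for a test function $g_1$. Here $\|g_t\|_2\to0$, while $\|\xi_{g_t}\|$ is constant. For $\Psi\in D(H)$, the annihilation part of $\bar J(g_t)\Psi$ thus tends to zero, and the creation part is bounded and tends to zero weakly. This proves the claim, since $D(H)$ is a core for $J(f\otimes e)$.

\emph{Step 2: M\"obius covariance.} The space $\HH_0=\overline{\R(s,s')\Omega}$ contains $\F$. By positivity of $P_+$ it does not depend on $s<s'$. Put $\R(s,\infty)=\bigvee_{s'}\R(s,s')$. On $\HH_0$, the inclusion $\R(1,\infty)\subset\R(0,\infty)$ is a HSMI whose relative commutant has $\Omega$ as a cyclic vector. By \cite{GLW98} it defines a M\"obius covariant net $\tilde\R$ on the circle, with rotation generator $L_0\ge0$ and $\tilde\R(0,1)\supset\R(0,1)$. The M\"obius action is generated by the modular groups of $(0,\infty)$, $(1,\infty)$ and $(0,1)$.

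The algebra $\N(0,\infty)$ is boost invariant. By Takesaki's theorem \cite{Tak72} there is a vacuum preserving conditional expectation $\mathcal E$ of $\A(W_0)$ onto it, implemented by the projection onto $\F$. It maps $\tilde\R(0,1)$ into $\N(0,\infty)\cap\N(1,\infty)'$, which is $\N(0,1)$ by duality for the free current. So all three modular groups preserve $\F$ and act there as for the free current.

Hence $\N$ extends to a M\"obius covariant subnet of $\tilde\R$. Using a partition of unity, as in \cite{BMT88}, we obtain a covariant representation $w$ on $\HH_0$ of the Weyl relations over $C^\infty(S^1)\otimes C_c^\infty(\RR)$.

\emph{Step 3: $\HH_0=\F$.} Up to a phase, the zero mode $w(1\otimes e)$ equals $w(f\otimes e)\,w((1-f)\otimes e)$. It commutes with $\R(0,1)$ by Step 1 and locality. It fixes $\Omega$, so it equals $1$.

Any finite set of the remaining Fourier modes factors out of $\HH_0$, by the Stone--von Neumann theorem. Each quantum contributes at least $1$ to $L_0$, so the number operator of these modes is at most $L_0$. The total number operator is therefore densely defined, and $w$ is a multiple of the Fock representation \cite[Theorem 5.2.14]{BR97}. Every Fock vacuum is annihilated by $P(1)$. By Theorem \ref{th:sum} it is a multiple of $\Omega$. Thus $\HH_0=\F$.

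For $A\in\R(0,1)$ we now have $\mathcal E(A)\Omega=A\Omega$, so $A=\mathcal E(A)\in\N(0,1)$. By covariance, $\R(I)=\N(I)$ for every bounded interval $I$.

Finally, an element of $\A(D_{C_1})\cap\A(D_{C_2})'$ lies in $\R(I)=\N(I)$ for a large $I$. It commutes with $\N(N_{C_1}^\dagger)$ and $\N(N_{C_2})$. Restrict to $\F$ and apply duality of the $U(1)$-current in each fibre of the decomposition of \cite[Section 3]{MTW22}. This gives the assertion.
\end{proof}

\section{Relative entropy and the QNEC}\label{sec:entropy}

Theorem \ref{th:modular} verifies in $\phi^4_3$ the hypothesis under which the QNEC is proved in \cite{CF20,Fau26}. It also identifies the averaged null energy occurring there with the operator $P(A)$, which is positive for $A\ge0$. For states created on the null plane, the relative entropy $S_C(\Psi)$ with respect to the vacuum on $\A(D_C)$ can be computed.

\begin{corollary}
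For every unit vector $\Psi\in\F$, $S_C(\Psi)$ equals the corresponding relative entropy of the free field. In particular, let $\Psi=e^{iJ(g)}\Omega$ with $g\in C_c^\infty(\RR^2,\RR)$, and let $C,A$ be bounded and continuous. Then
\begin{align*}
S_C(\Psi)&=\frac\pi2\int dy\int_{C(y)}^\infty\big(x-C(y)\big)\,(\partial_xg)^2\,dx,\\
\frac{d^2}{dt^2}S_{C+tA}(\Psi)\Big|_{t=0}&=\frac\pi2\int A(y)^2\,\partial_xg\big(C(y),y\big)^2\,dy .
\end{align*}
\end{corollary}

\begin{proof}
Conjugating $\mathcal E$ by $e^{iP(C)}$ gives a conditional expectation of $\A(D_C)$ onto $\N(N_C)$. It is implemented by the projection onto $\F$, so it preserves the states of both $\Omega$ and $\Psi$. By monotonicity of relative entropy, applied to the inclusion and to the expectation, the relative entropies on the two algebras agree. The first formula is then that of \cite[Section 5.2]{MTW22} in our normalization. The second follows by differentiation.
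\end{proof}

The second variation is local in $y$ and in general nonzero. So the QNEC is not saturated in $\phi^4_3$. The saturation proposed in \cite{LLS18} therefore cannot follow from interaction alone, without a condition on the ultraviolet behaviour.

\section{Concluding remarks}\label{sec:concl}

\begin{itemize}
\item We have not shown that $\F=\HH$. Theorem \ref{th:sum} implies that the Fock representation of the current occurs in $\HH$ exactly once. Any state in $\F^\perp$ would thus contain infinitely many quanta, with momenta accumulating at $k=0$. The sum rule weights each quantum by $k$ and cannot exclude this. By Theorem \ref{th:null}, $\F=\HH$ is equivalent to cyclicity of $\Omega$ for $\A(W_0)\cap\A(W_1)'$.

\item The quartic interaction enters only through (E1)--(E3). Section \ref{sec:current} uses only (E1) and the normalization of the field. Hidden degrees of freedom are excluded by \eqref{eq:decay}. Integrating out a second field would produce tails on the scale of its Compton length instead of $\e$.

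\item The mass gap is used to integrate over the whole transverse line in Theorem \ref{th:sum}. We have not treated the critical model, or unbounded cuts.
\end{itemize}

\appendix
\section{Construction of the effective force}\label{app}

We prove Proposition \ref{pr:force}, starting on the lattice. The decomposition of the noise follows \cite{BB19,BD24}.

\emph{Step 1: exponential decay of $S_M$.} Consider the convolution algebra with norm $\|F\|_{(M)}=\int|F(x)|e^{cM|x|}dx$, where $|x|$ is the torus distance. Choose $c$ small and $c_1$ large so that $G_M$ and $G_{M/2}$ have norm at most $c_1M^{-2}$ for $M\le2/a$. We claim that, for a fixed large $M_0$ and all small $a$,
\begin{equation}\label{eq:SM}
\|S_M\|_{(M)}\le2c_1M^{-2}\qquad(M_0\le M\le2/a).
\end{equation}
For $M\ge1/a$ the squared bare mass exceeds $M^2/4$, so $S_M\le G_{M/2}$ by Griffiths' inequality.

Suppose that \eqref{eq:SM} holds for $2M$. The Schwarz inequality and the $L^1$ bound in (E2) give $\|S_{2M}-G_{2M}\|_{(M)}=o(M^{-2})$. Integrating the differential inequality in (E2) gives
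\[
S_M\le\sum_{j\ge0}(3M^2)^j\,S_{2M}^{*(j+1)} .
\]
With $G_{2M}$ in place of $S_{2M}$, the series equals $G_M$. The resolvent $(1-3M^2G_{2M})^{-1}=1+3M^2G_M$ has bounded norm. So the series has norm at most $c_1M^{-2}+o(M^{-2})$, which proves \eqref{eq:SM} by downward induction.

\emph{Step 2: convexity.} Take $M=1/\e$ and rescale, so that $M$ becomes $1$. Write $u=w+\zeta_2$ with $w=\phi+\zeta_1$, where $\zeta_1$ and $\zeta_2$ have covariances $1$ and $\sB$. The conditional law of $w$ given $u$ has a density $e^{-\mathcal W(w)+\<w,\sB^{-1}u\>}$, up to normalization, with
\[
\mathcal W''(w)=1-\Sigma(w)+\sB^{-1}.
\]
Here $\Sigma(w)$ is the truncated two-point function with additional squared mass $1$ and external field $w$. Write $S$ for the rescaled $S_M$, and split $f=f_+-f_-$ into positive and negative parts. By (E2),
\[
\<f,\Sigma f\>\le\<f_+,Sf_+\>+\<f_-,Sf_-\>=\tfrac12\<|f|,S|f|\>+\tfrac12\<f,Sf\> .
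\]
Hence $\Sigma\le\frac12+\frac12G_1+o(1)$ as operators. For small $\e$, uniformly in $w$,
\[
\mathcal W''\ge\tfrac12(1-G_1)+G_1^{\,n}-o(1)\ge c_2>0 .
\]
So linear functionals of $w$ are sub-Gaussian, and their conditional cumulants of order at least two are bounded by products of $L^2$ norms.

\emph{Step 3: decay of the conditional covariance.} By the Helffer--Sj\"ostrand formula \cite{HS94}, the conditional covariance is $\E\<f,(\mathcal D+\mathcal W'')^{-1}f'\>$. Here $\mathcal D\ge0$ acts only on the dependence on $w$. Let $\vartheta(x)$ have a small Lipschitz constant. By (E2), \eqref{eq:SM} and the Schur test, $\|e^{\vartheta}\mathcal W''e^{-\vartheta}-\mathcal W''\|\le c_2/2$. Therefore
\[
|\Cov(w(f),w(f')\mid u)|\le\frac2{c_2}\,\|e^{\vartheta}f\|_2\,\|e^{-\vartheta}f'\|_2 .
\]

\emph{Step 4: the limit.} Write $\E[w\mid u]=\mathsf m(\sB^{-1}u)$. Then $\mathsf m(0)=0$ by symmetry, and the derivatives of $\mathsf m$ are the conditional cumulants. The negative logarithmic gradient of the density of $u$ is
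\[
\sB^{-1}u-\sB^{-1}\mathsf m(\sB^{-1}u).
\]
Identify lattice functions with step functions on a centred cube. By Step 3, the maps $\mathsf m$ are uniformly Lipschitz on the $L^2$ space with weight $e^{-c_0|x|}$. Along a subsequence they converge weakly, uniformly on compact sets. The limit inherits the bounds on the derivatives and their symmetry. The field $\sB^{-1}u$ converges in law in this space, with uniformly bounded moments \cite{GH21}. So the lattice integration by parts formula passes to the limit. This is \eqref{eq:ibp}, with
\[
v(u)=(\sB^{-1}-\sA)u-\sB^{-1}\mathsf m(\sB^{-1}u).
\]
The operator $\sB^{-1}-\sA$ has order $-4n$ and an exponentially decaying kernel. This gives \eqref{eq:decay} and \eqref{eq:higher}.

Finally, \eqref{eq:ibp} determines $v$ almost everywhere for $\nu$. The map $v$ is continuous, and $\nu$ has full support in $\X$ because the law of $\zeta$ does. So $v$ is determined everywhere, and it inherits Euclidean covariance from $\nu$. \qed

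\end{document}
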